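\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{On packing any number of tree degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{tree sequence} is the degree sequence of a tree on a labeled vertex set. Tree sequences $d_1,\ldots,d_k$ on the same $n$ vertices \emph{pack} if they are realized by edge-disjoint trees.

In 1974, Kundu determined when two tree sequences pack, and in 1975 he showed that three pack if their sum is at least $5$ at every vertex. Gollakota, Hardt and Mikl\'os conjectured that any number of tree sequences pack if no two have a common leaf. Mikl\'os, Schlafly, Wang and Wei conjectured that the trees can even be taken to be caterpillars.

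In this paper, we prove both conjectures. We also extend Kundu's three-tree theorem to every $k$ when $n\ge 64k^2$, with the best possible bound $2k-1$ in place of $5$. Finally, we show that for every fixed $k$ it can be decided in linear time whether $k$ tree sequences pack.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\ge 2$ is an integer and $V$ is a set of $n\ge 3$ vertices. We write $d_T(v)$ for the degree of $v$ in a graph $T$. For a function $f$ on $V$ and a set $S\subseteq V$, we let $f(S)=\sum_{v\in S}f(v)$. A \emph{caterpillar} is a tree obtained from a path by attaching leaves to its vertices.

A \emph{tree sequence} on $V$ is a function $d$ from $V$ to the positive integers with $d(V)=2n-2$. These are exactly the degree functions of the trees on $V$. A vertex $v$ with $d(v)=1$ is a \emph{leaf} of $d$. Tree sequences $d_1,\ldots,d_k$ \emph{pack} if there are pairwise edge-disjoint trees $T_1,\ldots,T_k$ on $V$ with $d_{T_i}(v)=d_i(v)$ for all $i$ and $v$. The sequences may not be permuted: every vertex has a prescribed degree in every tree.

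The corresponding question for arbitrary graphic sequences arises in discrete tomography, and is NP-complete already for two sequences \cite{DGM}; see \cite{BFHJKW} for sufficient conditions. It stays NP-complete when one of the two is a tree sequence \cite{BKLM}. For two tree sequences, Kundu \cite{Kundu2} found a complete answer.

\begin{thm}[Kundu \cite{Kundu2}]\label{thm:K2}
Two tree sequences pack if and only if their sum is graphic.
\end{thm}

In \cite{Kundu3}, he showed that three tree sequences may fail to pack although every sum of two or three of them is graphic, and he proved the following sufficient condition.

\begin{thm}[Kundu \cite{Kundu3}]\label{thm:K3}
Three tree sequences pack if their sum is at least $5$ at every vertex.
\end{thm}

Our goal is to treat an arbitrary number of trees. We first describe the two conjectures on which later work has centered.

\subsection{Sequences Without Common Leaves}

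We say that $d_1,\ldots,d_k$ have \emph{no common leaves} if every vertex is a leaf of at most one of them. This forces $n\ge 2k$. When $n=2k$, a packing is a decomposition of $K_{2k}$ into Hamiltonian paths, which exists by Walecki's construction \cite{Lucas}.

\begin{conj}[Gollakota, Hardt and Mikl\'os \cite{GHM}]\label{conj:tree}
Any $k$ tree sequences with no common leaves pack.
\end{conj}

Theorems \ref{thm:K2} and \ref{thm:K3} give the cases $k\le 3$. In \cite{GHM} the conjecture is proved for $k=4$, for $k=5$ with the help of a computer, and for every $k$ when at least $2k-4$ vertices are leaves of none of the sequences. B\'erczi, Kir\'aly, Liu and Mikl\'os \cite{BKLM} showed that for $k=2$ the trees can be chosen to be caterpillars, which led to a stronger conjecture.

\begin{conj}[Mikl\'os, Schlafly, Wang and Wei \cite{MSWW}]\label{conj:cat}
Any $k$ tree sequences with no common leaves are realized by edge-disjoint caterpillars.
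\end{conj}

This is proved in \cite{MSWW} for $k\le 4$ and for $n\ge\max\{22k-11,396\}$. The range left open therefore contains the dense instances, in which the trees must use most of the edges of $K_n$.

\subsection{Main Results}

Our first theorem settles Conjectures \ref{conj:tree} and \ref{conj:cat} for all $k$ and $n$.

\begin{thm}\label{thm:cat}
If $d_1,\ldots,d_k$ are tree sequences with no common leaves, then they are realized by edge-disjoint caterpillars.
\end{thm}

Sequences with no common leaves have sum at least $2k-1$ at every vertex. For $k=3$, this weaker property is the hypothesis of Theorem \ref{thm:K3}. We show that it suffices for every $k$ once $n$ is moderately large.

\begin{thm}\label{thm:sum}
Let $d_1,\ldots,d_k$ be tree sequences on $n\ge 64k^2$ vertices. If $d_1(v)+\cdots+d_k(v)\ge 2k-1$ for every vertex $v$, then $d_1,\ldots,d_k$ pack.
\end{thm}

With no hypothesis at all, whether the sequences pack is decided on a set of vertices whose size is bounded in terms of $k$. We make this precise in Theorem \ref{thm:criterion}, which has the following consequence. To our knowledge, no polynomial algorithm was known for any $k\ge3$.

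\begin{thm}\label{thm:alg}
There is a function $f$ such that $O(k^2n)+f(k)$ arithmetic operations suffice to decide whether $k$ given tree sequences on $n$ vertices pack.
\end{thm}

Our approach shares ingredients with one that Erbes, Ferrara, Martin and Wenger \cite{EFMW} used for potentially $H$-graphic sequences. They prescribe the desired structure on a few vertices and record the degrees still owed in a \emph{want sequence}. They build realizations by laying off vertices in the manner of Kleitman and Wang \cite{KW}, and repair them by exchanging edges. Lemma \ref{lem:core} takes similar steps for $k$ trees at once, and leads to Theorems \ref{thm:sum} and \ref{thm:alg}.

For Theorem \ref{thm:cat}, we lay off one vertex and put it back by subdividing one edge in each of $k-1$ trees. This induction comes from \cite{GHM,MSWW}, where the subdivided edges have to form a matching. The new step is to let them overlap on a set of interchangeable vertices, and to remove the overlaps afterwards by exchanges.

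\section{Preliminaries}

We need two classical results.

\begin{thm}[K\H{o}nig \cite{Konig}]\label{thm:Konig}
The edges of a bipartite multigraph with maximum degree at most $m$ can be partitioned into $m$ matchings.
\end{thm}

\begin{lem}[Walecki, see \cite{Lucas}]\label{lem:Walecki}
Given $k$ disjoint pairs of vertices of $K_n$, there are $k$ edge-disjoint Hamiltonian paths such that the $i$th path joins the $i$th pair.
\end{lem}

\begin{proof}
For $0\le j<k$, take the path $j,\,j+1,\,j-1,\,j+2,\,j-2,\ldots$ through $\mathbb{Z}_n$. The ends of each of its edges add up to $2j$ or $2j+1$, and the path ends at $j+\lceil n/2\rceil$. Since $2k\le n$, the paths are edge-disjoint and have $2k$ distinct ends. Now relabel the vertices.
\end{proof}

The next lemma supplies the edges that are subdivided in the proof of Theorem \ref{thm:cat}. It is proved in Section \ref{sec:select}.

\begin{lem}\label{lem:select}
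Let $s\ge1$ and $p_1,\ldots,p_{k-1}\ge 0$ be integers with $p_1+\cdots+p_{k-1}\le s-1$. For $1\le c\le k-1$, let $S_c$ be a path with $2k+s-2-p_c$ edges. Let $R$ be a set of $\max\{2k-s,0\}$ vertices that lie on all of these paths, and let $v\notin R$ be a vertex. Then there are edges $f_c$ of $S_c$, for $1\le c\le k-1$, such that
\begin{itemize}
\item[(a)] no $f_c$ contains $v$,
\item[(b)] each vertex outside $R$ lies in $f_c$ for at most one $c$, and
\item[(c)] $\sum_c|f_c\cap R|\le |R|$.
\end{itemize}
\end{lem}

We now describe our exchanges. They are a version for trees of a familiar two-vertex switch, which appears in work on cycle decompositions \cite{BHM} and on degree sequences \cite{Seacrest}, and is closely related to Hilton's amalgamation method \cite{Hilton}.

Let $T_1,\ldots,T_k$ be trees on $V$, not necessarily edge-disjoint, and let $\mu(zz')$ be the number of them that contain the edge $zz'$. Fix distinct vertices $x$ and $y$. A \emph{stub} is an edge of some $T_i$ with exactly one end in $\{x,y\}$, where edges of different trees count as different stubs. The stub is \emph{at} that end, and its other end is its \emph{foot}. To \emph{move} a stub is to replace its end $x$ by $y$, or its end $y$ by $x$.

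If $xy$ is not an edge of $T_i$, then the first and last edges of the path from $x$ to $y$ in $T_i$ are the two \emph{path stubs} of $T_i$. All other stubs are \emph{branch stubs}. Whether or not $T_i$ contains $xy$, it has $d_{T_i}(x)-1$ branch stubs at $x$ and $d_{T_i}(y)-1$ at $y$.

We match stubs at $x$ with stubs at $y$ in two ways. First, for each vertex $z\notin\{x,y\}$ we choose $\min\{\mu(zx),\mu(zy)\}$ disjoint pairs of stubs with foot $z$, and call these pairs \emph{links}. Second, we choose a family of disjoint pairs, called \emph{couples}, subject only to the rule that the two path stubs of a tree form a couple. Every link and every couple consists of one stub at $x$ and one at $y$. A \emph{chain} is a component of the multigraph whose vertices are the stubs and whose edges are the links and the couples.

\begin{lem}\label{lem:chain}
In this setting, the following statements hold.
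\begin{itemize}
\item[(a)] After all stubs in some set of chains are moved, each $T_i$ is still a tree on $V$, and only the degrees of $x$ and $y$ can have changed.
\item[(b)] If $\mu(zx)\le1$ and $\mu(zy)\le 1$ before such a move, where $z\notin\{x,y\}$, then the same is true afterwards.
\item[(c)] A chain contains at most one uncoupled stub at $x$ and at most one unlinked stub at $x$.
\end{itemize}
\end{lem}

\begin{proof}
In $T_i$, the vertices $x$ and $y$ are either adjacent, or joined through one component of $T_i-\{x,y\}$ by the two path stubs. Each remaining component is attached to $\{x,y\}$ by a single branch stub. We move both path stubs or neither, so this description remains valid, which proves (a).

For (b), there is either at most one stub with foot $z$, or there are two and they are linked.

For (c), note that a chain is a path or a cycle in which links and couples alternate. If it has two uncoupled stubs, then it is a path between them that starts and ends with a link. This path has odd length, so one of its ends is at $y$. The argument for unlinked stubs is the same.
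\end{proof}

Given tree sequences $d_1,\ldots,d_k$, we call $e_i(v)=d_i(v)-1$ the \emph{$i$th excess} of $v$, and we call $e(v)=e_1(v)+\cdots+e_k(v)$ its \emph{weight}. Thus $e_i(V)=n-2$ and $e(V)=k(n-2)$. Our last lemma replaces the exact degree requirements on $V$ by inequalities on a smaller vertex set.

\begin{lem}\label{lem:core}
Let $d_1,\ldots,d_k$ be tree sequences on $V$, and let $V_1,\ldots,V_t$ be a partition of $V$ into $t\ge2$ nonempty groups. Suppose that $T_1',\ldots,T_k'$ are edge-disjoint trees on $\{1,\ldots,t\}$ whose excesses $e_i'$ and weights $e'$ satisfy
\[
e_i'(j)\le e_i(V_j)\qquad\text{and}\qquad e(V_j)-e'(j)\le n-t
\]
for all $i$ and $j$. Then $d_1,\ldots,d_k$ pack.
\end{lem}

\begin{proof}
Choose a representative $u_j\in V_j$ for each $j$, and place the trees $T_i'$ on $u_1,\ldots,u_t$. Form a bipartite multigraph in which the index $i$ is joined to $u_j$ by $e_i(V_j)-e_i'(j)$ edges; this plays the role of the want sequence. Each index $i$ has degree $(n-2)-(t-2)=n-t$, and each $u_j$ has degree at most $n-t$. By Theorem \ref{thm:Konig}, the multigraph splits into $n-t$ matchings, and each of them must cover all $k$ indices.

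Assign one matching to each of the $n-t$ vertices $y$ that are not representatives. In the $i$th tree, attach $y$ as a leaf to the representative matched with $i$. The $k$ neighbors of $y$ are distinct. We therefore obtain edge-disjoint trees on $V$ in which $u_j$ has $i$th excess $e_i(V_j)$ and all other vertices have excess $0$.

It remains to distribute the excess within each group. Take the vertices $y\in V_j\setminus\{u_j\}$ one at a time, set $x=u_j$, and couple only the path stubs. The current $i$th excess of $x$ is at least $e_i(y)$, so for each $i$ we may select $e_i(y)$ branch stubs of the $i$th tree at $x$. There are no branch stubs at $y$. Hence, by Lemma \ref{lem:chain}(c), the chain of a selected stub contains no other branch stub. Moving these chains transfers exactly $e_i(y)$ units of $i$th excess from $x$ to $y$ for every $i$. By Lemma \ref{lem:chain}(a) and (b), we still have edge-disjoint trees. When all such vertices $y$ have been treated, the trees realize $d_1,\ldots,d_k$.
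\end{proof}

\section{Sharpness}

Theorems \ref{thm:cat} and \ref{thm:sum} both fail if their hypotheses are relaxed by one unit at a single vertex.

Let $n\ge 2k$ and fix $u\in V$. Choose subsets $L_1,\ldots,L_k$ of $V\setminus\{u\}$ with $|L_1|=n-2k+2$ and $|L_i|=2$ for $i\ge2$. These sizes add up to $n$, so we may arrange that one vertex $z$ lies in two of the sets and every other vertex of $V\setminus\{u\}$ lies in exactly one. Let $d_1(u)=n-2k+2$, let $d_i$ equal $1$ on $L_i$, and let all remaining values be $2$.

Each $d_i$ is a tree sequence. The only common leaf is $z$, where the sum of the sequences is $2k-2$, and at every other vertex the sum is at least $2k-1$. However, the sum at $u$ is $n$, so the sequences do not pack.

We do not claim that the bound $n\ge64k^2$ in Theorem \ref{thm:sum} is needed. The degree condition forces $n\ge 2k$, and we have not determined whether it suffices when $k\ge4$ and $2k\le n<64k^2$, apart from the cases covered by Theorem \ref{thm:cat}.

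\section{Proofs of Theorems \ref{thm:cat}, \ref{thm:sum} and \ref{thm:alg}}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Let $L_i$ be the set of leaves of $d_i$. Since $d_i(V)=2n-2$, we have $|L_i|-2=\sum_{z}\max\{d_i(z)-2,0\}$. Put
\[
P=\sum_{i=1}^k(|L_i|-2)\qquad\text{and}\qquad s=n-2k.
\]
The sets $L_i$ are disjoint, so $P\le s$. We use induction on $P$. The case $P=0$ is Lemma \ref{lem:Walecki}, so assume that $P\ge1$.

\case{Step 1: Laying off a vertex.}
Let $H$ be the set of vertices $z$ with $d_i(z)\ge3$ for some $i$. Then $|H|\le P$. The sets $L_i$ of size at least $3$ together contain more than $P$ vertices, so one of them, say $L_k$, contains a vertex $w\notin H$. Thus $d_k(w)=1$ and $d_i(w)=2$ for $i<k$. As $|L_k|\ge3$, there is a vertex $v$ with $d_k(v)\ge3$.

Delete $w$ and lower $d_k(v)$ by $1$. This gives $k$ tree sequences on $V\setminus\{w\}$ with no common leaves, and with $P-1$ in place of $P$. By induction, they are realized by edge-disjoint caterpillars $T_1,\ldots,T_k$.

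\case{Step 2: Putting the vertex back.}
Let $S_i$ be a longest path in $T_i$, and call the vertices of $T_i$ outside $S_i$ its \emph{legs}. Each leg is a leaf of $T_i$ attached to an interior vertex of $S_i$, so its neighbor in $T_i$ belongs to $H$. If $T_i$ has $p_i$ legs, then $p_1+\cdots+p_k=P-1\le s-1$, and $S_i$ has $n-2-p_i=2k+s-2-p_i$ edges.

The number of vertices of $V\setminus\{w\}$ that are neither in $H$ nor legs of any $T_i$ is at least
\[
(n-1)-P-(P-1)\ge 2k-s.
\]
Let $R$ be a set of $\max\{2k-s,0\}$ such vertices. These lie on every $S_i$, and $v\notin R$ because $v\in H$. Take edges $f_1,\ldots,f_{k-1}$ as in Lemma \ref{lem:select}. For $i<k$, subdivide $f_i$ in $T_i$ with the vertex $w$. In $T_k$, attach $w$ to $v$ as a new leg; note that $v$ is an interior vertex of $S_k$.

The resulting trees, which we again call $T_1,\ldots,T_k$, have the following properties.
\begin{itemize}
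\item[(i)] They realize $d_1,\ldots,d_k$, up to one permutation of $R$ applied to all of the trees.
\item[(ii)] Deleting its legs turns $T_i$ into a path. Each leg of $T_i$ is a leaf, and neither it nor its neighbor in $T_i$ belongs to $R$.
\item[(iii)] Every edge lying in two or more trees joins $w$ to $R$, and $\sum_{z\in R}\mu(wz)\le|R|$.
\end{itemize}

\case{Step 3: Removing the overlaps.}
Among all families of trees satisfying (i)--(iii), with the same legs, choose one that minimizes the number of vertices $y\in R$ with $\mu(wy)=0$. Suppose that $\mu(wx)\ge2$ for some $x\in R$. By (iii), there is $y\in R$ with $\mu(wy)=0$.

We apply Lemma \ref{lem:chain} to $x$ and $y$. Each of them has degree $2$ in every tree, except for at most one tree in which it is a leaf. Besides the path stubs, couple the two branch stubs of each tree in which $x$ and $y$ both have degree $2$. Call the remaining branch stubs \emph{exceptional}. An exceptional stub at $x$ belongs to the tree in which $y$ is a leaf, and vice versa. So there is at most one at each of $x$ and $y$. If there are two, couple them.

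Choose a stub with foot $w$ and move its chain. Either no exceptional stub moves, and all degrees are unchanged, or all exceptional stubs move, and $x$ and $y$ exchange their degrees in every tree. Hence (i) still holds.

The edges from $T_i$ to its legs are not stubs. Deleting the legs therefore leaves a tree in which no vertex other than $x$ and $y$ has changed its degree. This tree has maximum degree at most $2$, so (ii) still holds.

All stubs with foot $w$ were unlinked and at $x$. By Lemma \ref{lem:chain}(c), exactly one of them has moved. Thus $\mu(wx)$ has dropped by $1$ and $\mu(wy)$ has become $1$. By Lemma \ref{lem:chain}(b), property (iii) still holds, and we have contradicted the choice of the family.

The trees are therefore edge-disjoint. They are caterpillars by (ii), and after relabeling $R$ they realize $d_1,\ldots,d_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
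We apply Lemma \ref{lem:core} with $t=2k$, using a decomposition of $K_{2k}$ into double stars. Name its vertices $x_1,y_1,\ldots,x_k,y_k$. Let $T_i'$ consist of the edge $x_iy_i$, the edges $x_ix_j$ and $y_iy_j$ for $j>i$, and the edges $x_iy_j$ and $y_ix_j$ for $j<i$. These trees are edge-disjoint, and $T_i'$ has excess $k-1$ at $x_i$ and $y_i$ and excess $0$ elsewhere. It is therefore enough to partition $V$ into $2k$ groups, two of each \emph{type} $i\in\{1,\ldots,k\}$, so that every group $G$ of type $i$ satisfies
\begin{equation}\label{eq:group}
e_i(G)\ge k-1\qquad\text{and}\qquad e(G)\le n-k-1.
\end{equation}

By hypothesis, every vertex has weight at least $k-1$. So every $S\subseteq V$ satisfies
\begin{equation}\label{eq:weight}
e(S)\le k(n-2)-(k-1)(n-|S|)=(k-1)|S|+n-2k.
\end{equation}
List the vertices in nonincreasing order of weight. By \eqref{eq:weight}, the first has weight at most $n-k-1$, and every other vertex has weight at most $(n-2)/2$.

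\case{Step 1: The groups of type $1$.}
Let $Y$ be the shortest initial segment of the list with $e(Y)\ge n/4$. Either $|Y|=1$ or $e(Y)<n/2$, so $e(Y)\le n-k-1$. Number the sequences so that $e_1(Y)\ge e_i(Y)$ for all $i$. Then $e_1(Y)\ge n/(4k)\ge k-1$.

Consider any $S\subseteq V\setminus Y$ with $|S|\le 3k$. We have $e(Y\cup S)\le n+6k^2$. Indeed, if $|Y|\ge3k$ then $e(S)\le e(Y)<n/2$, and otherwise \eqref{eq:weight} applies. Consequently,
\begin{equation}\label{eq:small}
e(S)\le \tfrac34n+6k^2\le n-k-1.
\end{equation}
For $i\ge2$ we have $e_i(Y)\le e(Y)/2$, so $e_i(Y\cup S)\le e(Y\cup S)-n/8$. This gives
\begin{equation}\label{eq:rest}
e_i\bigl(V\setminus(Y\cup S)\bigr)\ge \tfrac18n-6k^2-2\ge 2k^2-2.
\end{equation}

Since $e_1(V\setminus Y)\ge (n-2)-(n-k-1)=k-1$, there is a set $A\subseteq V\setminus Y$ with $|A|\le k-1$ and $e_1(A)\ge k-1$. We start the two groups of type $1$ as $Y$ and $A$. In view of \eqref{eq:small}, both satisfy \eqref{eq:group}.

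\case{Step 2: The other groups.}
Let $W=V\setminus(Y\cup A)$ and $q=2k-2$. As $|Y|\le n/4+1$, we have $|W|\ge kq$. The other $q$ groups start empty and take turns for $k-1$ rounds. In its turn, a group of type $i$ takes an unassigned vertex of $W$ with the largest value of $e_i$. By \eqref{eq:small}, each group ends with weight at most $n-k-1$.

Fix such a group $G$ of type $i$, and let $h_1\ge h_2\ge\cdots$ be the values of $e_i$ on $W$. The vertex that $G$ takes in round $r$ has $i$th excess at least $h_{rq}$. If $h_{(k-1)q}\ge1$, then $e_i(G)\ge k-1$. Otherwise,
\[
e_i(G)\ge\sum_{r=1}^{k-1}h_{rq}\ge\frac1q\sum_{j\ge q}h_j\ge\frac{2k^2-2}{2k-2}\ge k-1.
\]
Here we applied \eqref{eq:rest} with $S$ consisting of $A$ and the vertices that give $h_1,\ldots,h_{q-1}$. So all $2k$ groups satisfy \eqref{eq:group}.

\case{Step 3: The remaining vertices.}
Add each unassigned vertex $z$ in turn to a group of least weight. As $z\notin Y$, we have $e(z)\le (n-2)/2$. The new weight of that group is at most
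\[
\frac{k(n-2)-e(z)}{2k}+e(z)\le n-2-\frac{n-2}{4k}\le n-k-1.
\]
Thus \eqref{eq:group} is preserved, and we obtain the required partition.
\end{proof}

Theorem \ref{thm:alg} follows from a more specific statement, for which we need some terminology. Let $N_i=\{z\in V: d_i(z)\ge2\}$ and $\varphi(\beta)=k^2(\beta+1)(\beta+6)$. Start with the set $B$ of vertices of weight greater than $n/4$, of which there are fewer than $4k$. As long as some index $i$ satisfies $0<|N_i\setminus B|<\varphi(|B|)$, add $N_i$ to $B$. No index is used twice, so the final size $\beta$ of $B$ is bounded by a function of $k$.

Call the index $i$ \emph{closed} if $N_i\subseteq B$, and \emph{open} otherwise. An open index satisfies $|N_i\setminus B|\ge\varphi(\beta)$. Let $m=k(\beta+4)$ and $t=\beta+m$.

\begin{thm}\label{thm:criterion}
Suppose that $n\ge 2t$, and let $X$ be a set of $m$ vertices disjoint from $B$. Then $d_1,\ldots,d_k$ pack if and only if there are edge-disjoint trees $T_1',\ldots,T_k'$ on $B\cup X$ such that
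\begin{itemize}
\item[(a)] $d_{T_i'}(z)\le d_i(z)$ for all $z\in B$ and all $i$,
\item[(b)] $\sum_i\bigl(d_i(z)-d_{T_i'}(z)\bigr)\le n-t$ for all $z\in B$, and
\item[(c)] each vertex of $X$ has degree $1$ in $T_i'$ if $i$ is closed, and degree at most $\beta+2$ if $i$ is open.
\end{itemize}
\end{thm}

The set $B$ can be found with $O(k^2n)$ operations. If $n<2t$, we examine all $k$-tuples of trees on $V$, and otherwise we examine all $k$-tuples of trees on $B\cup X$. In both cases the number of further operations is bounded by a function of $k$. So Theorem \ref{thm:criterion} implies Theorem \ref{thm:alg}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose first that $T_1,\ldots,T_k$ is a packing. For each open $i$ and each component of $T_i[B]$, choose a vertex outside $B$ that is adjacent to this component in $T_i$. At most $k\beta$ vertices are chosen. The names of the vertices of $X$ play no role in (a)--(c), so we may assume that $X$ is a subset of $V\setminus B$ containing them all.

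If $i$ is closed, then every vertex outside $B$ is a leaf of $T_i$ with its neighbor in $B$. So $T_i'=T_i[B\cup X]$ is a tree with no edge inside $X$.

For the open indices, use Lemma \ref{lem:Walecki} to choose edge-disjoint Hamiltonian paths $Q_i$ on $X$. Let $F_i$ be the forest formed by the edges of $T_i[B\cup X]$ that meet $B$. By the choice of $X$, the graph $F_i\cup Q_i$ is connected and spans $B\cup X$. Let $T_i'$ be a spanning tree of it that contains $F_i$.

The trees $T_1',\ldots,T_k'$ are edge-disjoint and satisfy (c). A vertex of $B$ gains no edges. It loses only its edges to the $n-t$ vertices outside $B\cup X$, and the packing has at most one edge to each of them. This gives (a) and (b).

Conversely, suppose that the trees $T_i'$ exist. We claim that $V\setminus B$ can be partitioned into $m$ nonempty groups, each of weight at most $n/2$ and with $i$th excess at least $\beta+1$ for every open $i$. If no index is open, then all vertices outside $B$ have weight $0$, and any partition into $m$ nonempty groups will do.

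Otherwise, call a vertex \emph{light} if its weight is at most $n/(2k(\beta+1))$. Since $e(V)<kn$, fewer than $2k^2(\beta+1)$ vertices are not light. So for each open $i$, the set $N_i\setminus B$ contains at least
\[
\varphi(\beta)-2k^2(\beta+1)=km(\beta+1)
\]
light vertices. We can therefore give each group $\beta+1$ light vertices of $N_i\setminus B$ for each open $i$, using no vertex twice. Every group now has weight at most $n/2$. Add the other vertices of $V\setminus B$ one at a time to a group of least weight. Such a group has weight at most $kn/m\le n/4$, and the new vertex has weight at most $n/4$. This proves the claim.

Index these groups by $X$, and let each vertex of $B$ form a group of its own. Since $n/2\le n-t$, conditions (a)--(c) give the hypotheses of Lemma \ref{lem:core}. Hence the sequences pack.
\end{proof}

\subsection{Proof of Lemma \ref{lem:select}}\label{sec:select}

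\begin{proof}[Proof of Lemma \ref{lem:select}]~

\case{Idea of the proof:}
We choose the edges one at a time, starting with the shortest path. When $s$ is large, a matching can be chosen greedily. When $s$ is small, the set $R$ is large, and an end in $R$ never blocks a later edge, although it counts towards the total allowed by (c). We spend about half of this total at the start, which guarantees that every later path has an available edge. After that, we use $R$ only when forced to.

Number the paths so that $p_1\ge\cdots\ge p_{k-1}$. Then
\begin{equation}\label{eq:p}
p_c\le\frac{s-1}{c}\qquad\text{for }1\le c\le k-1.
\end{equation}

\case{Case 1:} $s\ge 2k-2$.

We choose pairwise disjoint edges that avoid $v$, and these clearly satisfy (a)--(c). When $f_c$ is chosen, $2c-1$ vertices must be avoided, and they meet at most $4c-2$ edges of $S_c$. By \eqref{eq:p}, it is enough to check that
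\[
4c+\frac{s-1}{c}<2k+s\qquad\text{for }1\le c\le k-1.
\]
The left side is convex in $c$, so only the two extreme values matter. For $c=1$, the inequality says that $3<2k$. For $c=k-1$, it is equivalent to $(k-1)(2k-5)<(k-2)(s-1)$. This holds because
\[
(k-2)(s-1)\ge(k-2)(2k-3)=(k-1)(2k-5)+1.
\]

\case{Case 2:} $s\le 2k-3$.

Let $g=|R|=2k-s$, so that $g\ge3$. By \eqref{eq:p}, we have $cp_c\le 2k-4<2c(k-c)$. Hence
\begin{equation}\label{eq:p2}
p_c<2(k-c).
\end{equation}

\case{Terms and definitions:}
We choose $f_c$ at step $c$. Let $b_c=\sum_{j<c}|f_j\cap R|$, so that (c) asks for $b_k\le g$. At step $c$, a vertex is \emph{blocked} if it is $v$, or if it lies outside $R$ and belongs to one of $f_1,\ldots,f_{c-1}$. An edge of $S_c$ is \emph{available} if it contains no blocked vertex. There are at most $2c-1-b_c$ blocked vertices, and each lies in at most two edges of $S_c$. So the number $a_c$ of available edges satisfies
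\begin{equation}\label{eq:avail}
a_c\ge (2k+s-2-p_c)-2(2c-1-b_c)=4(k-c)-g-p_c+2b_c.
\end{equation}

Step $c$ is \emph{early} if $2b_c<g-2$, and \emph{late} otherwise. Step $1$ is early, and all early steps precede all late ones. We use the following rule.
\begin{enumerate}
\item At an early step, choose an available edge that meets $R$.
\item At a late step, choose an available edge with as few ends in $R$ as possible.
\end{enumerate}
Choosing available edges ensures (a) and (b). Note also that after an early step $c$ we have $2b_{c+1}\le (g-3)+4=g+1$.

\case{Claim 1.} The rule can be followed at every step.

\medskip\noindent\textit{Proof of Claim 1.}
Let step $c$ be early. If $S_c$ has an edge inside $R$, then that edge is available. Otherwise $R$ is an independent set of $g$ vertices on the path $S_c$, so it has at least $g-1$ neighbors there. Every earlier edge meets $R$, so the number of blocked vertices is at most $b_c+1<g/2<g-1$. Hence some edge meeting $R$ is available.

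If step $c$ is late, then \eqref{eq:avail} and \eqref{eq:p2} give
\[
a_c\ge 4(k-c)-2-p_c>2(k-c)-2\ge0.
\]
This proves Claim 1.

\case{Claim 2.} If some late step chooses an edge inside $R$, then $b_k\le g$.

\medskip\noindent\textit{Proof of Claim 2.}
Let $c$ be the last such step. By the rule, all available edges of $S_c$ lie inside $R$, so $a_c\le g-1$. From \eqref{eq:avail} and \eqref{eq:p2},
\[
2b_c\le 2g-1+p_c-4(k-c)<2g-1-2(k-c).
\]
Thus $b_c\le g-1-(k-c)$. Each of the $k-1-c$ later edges has at most one end in $R$, so $b_k\le b_c+2+(k-1-c)\le g$. This proves Claim 2.

\case{Claim 3.} If no late step chooses an edge inside $R$, then $b_k\le g$.

\medskip\noindent\textit{Proof of Claim 3.}
Suppose that $b_k\ge g+1$. The early steps contribute at most $(g+1)/2$ to $b_k$, so some late step chooses an edge meeting $R$. Let $c$ be the first such step. Then $2b_c\le g+1$. Each of the steps $c,\ldots,k-1$ contributes at most $1$, so
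\begin{equation}\label{eq:b}
b_c\ge g+1-(k-c).
\end{equation}
These two bounds on $b_c$ give $2c\le 2k-g-1=s-1$. Hence $(c-1)(s-1-2c)\ge0$, which rearranges to $2c+(s-1)/c\le s+1$. By \eqref{eq:p}, we conclude that $2c+p_c\le s+1$.

Substituting \eqref{eq:b} into \eqref{eq:avail} and using $2k=g+s$, we obtain
\[
a_c\ge 2(k-c)+g+2-p_c=2g+(s+2-2c-p_c)\ge 2g+1.
\]
At most $2g$ edges of $S_c$ meet $R$, so some available edge avoids $R$. This contradicts the rule at step $c$, and proves Claim 3.

\medskip
Claims 2 and 3 give (c), which completes the proof of the lemma.
\end{proof}

\end{document}
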